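\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gl.dim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of the Rogalski--Sierra theorem on surfaces of GK-dimension 4}
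\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogalski and Sierra constructed connected graded domains of GK-dimension 4, birational to $\PP^2$, which are noetherian and Koszul of global dimension 4 but are not Artin-Schelter Gorenstein. We give a short, self-contained proof of their theorem.

The original proof uses sheaves on $\PP^1\times\PP^1$ that are not ample. We use instead vector bundles on the base $\PP^1$ of the invariant ruling. There the required cohomology vanishing is immediate, and each stalk is eventually a finite module over a commutative polynomial ring. One exact sequence of bundles gives the homological properties, with no deformation argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{INTRO}

Let $\kk$ be an algebraically closed field. A connected graded $\kk$-algebra $R$ of finite global dimension and finite GK-dimension is \emph{Artin-Schelter (AS) regular} if it is also \emph{AS-Gorenstein}, that is, if $\bigoplus_i \Ext^i_R(\kk,R)$ is one-dimensional. One might hope that this last condition is automatic when $R$ is noetherian. Stephenson and Zhang \cite{SZ} showed that it is for Koszul algebras of global dimension 3, but Rogalski and Sierra \cite{RSi} found counterexamples in dimension 4. Their algebras also refute a conjecture of Rogalski and Stafford \cite{RSt}, according to which a noetherian connected graded domain that is generated in degree 1 and birational to a commutative surface cannot have GK-dimension 4. The purpose of this paper is to give a short proof of Rogalski and Sierra's theorem.

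We first recall the algebras. For $\rho,\theta\in\kk^*$ consider the M\"obius transformations
\begin{equation}\label{eq-munu}
\mu(a):=\frac{(\rho+1)a+(\rho-1)}{(\rho-1)a+(\rho+1)},\qquad
\nu(a):=\frac{(\theta+1)a+(\theta-1)}{(\theta-1)a+(\theta+1)}.
\end{equation}
These are invertible only if $\operatorname{char}\kk\neq 2$, so we assume this, as is implicit in \cite{RSi}. (Remark~\ref{rem-char2} gives a substitute in characteristic 2.) Let $K:=\kk(u,v)$, and let $\varphi$ be the automorphism of $K$ with $\varphi(u)=\mu(uv)$ and $\varphi(v)=\nu(v)$. Put $E:=\kk+\kk u+\kk v+\kk uv$ and
\[
R=R(\rho,\theta):=\kk\ang{Et}\subseteq K[t,t^{-1};\varphi].
\]

\begin{theorem}[{\cite[Theorems~1.1 and~1.6]{RSi}}]\label{ithm-main}
If $\rho$ and $\theta$ are algebraically independent over the prime subfield of $\kk$, then $R$ is a noetherian domain, birational to $\PP^2$, with $\GK R=\gldim R=4$. It is Koszul and is not AS-Gorenstein.
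\end{theorem}

We prove this together with the more detailed statement \cite[Theorem~3.5]{RSi}, which is Theorem~\ref{thm-main} below.

The only earlier proof known to us is the original one. It studies the sheaves generated by the graded pieces of $R$ on $\PP^1\times\PP^1$. The Hilbert series and the resolution of $\kk$ are obtained by semicontinuity from the non-noetherian algebra $R(1,1)$, which requires flat families of base schemes \cite[Sections~4 and~5]{RSi}. The sheaves do not form an ample sequence, so the noetherian property needs a further analysis of infinite-dimensional cohomology modules. This uses the Leray spectral sequence, the theorem on formal functions and explicit \v{C}ech calculations \cite[Sections~7--9]{RSi}.

None of these steps is needed if one works from the start on the line $\PP^1$ with coordinate $v$. The graded pieces of $R$ generate vector bundles on this line, and we make three observations about them.

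First, the $n$th bundle is a product of $n$ bundles of rank 2, each obtained from the previous one by a twist and elementary transformations at two points. No point of $\PP^1$ is used twice. Thus at each point the stalks eventually form a finite module over a commutative polynomial ring in two variables. Second, the same local description gives a three-term exact sequence of bundles. This identifies $R$ with a ring of global sections, and the resolution of $\kk$ is a mapping cone built from it. Third, passing from degree $n$ to degree $n+1$ includes a twist by $\sO(1)$. Since $H^1$ is right exact on a curve, Serre vanishing is then all the ampleness we need. The obstruction met in \cite{RSi} comes from negative twists along the fibers of the ruling, and such twists never occur here.

Several ingredients are due to others. Proving the noetherian property first for sheaves and then for sections is the method of Artin and Van den Bergh \cite{AV,VdB1}, and the use of critical density comes from \cite{Ro,KRS}. From \cite{RSi} we take the description of the opposite ring and the idea of computing the base points modulo $\theta$; see Proposition~3.9 and Lemma~6.1 there. Our Proposition~\ref{prop-sheaf} is an analogue on $\PP^1$ of \cite[Proposition~7.1]{RSi}. The projection to $\PP^1$ also appears in \cite{RSi}, as a tool for analyzing cohomology modules. Finally, our exact sequence is a degenerate form of the Euler sequence of a noncommutative $\PP^1$-bundle \cite[Section~7.1]{VdB2}. We use no result from these papers, and we prove everything apart from the textbook facts listed in the next section.

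\section{Setting up notation}\label{NOTATION}

Let $\FF$ be the prime subfield of $\kk$. Modules are graded right modules, $N[m]_n=N_{m+n}$, and $h_N(s)$ is the Hilbert series of $N$. We write $R_+:=R_{\geq1}$ and $\kk=R/R_+$. The \emph{depth} of $N$ is the least $i$ with $\Ext^i_R(\kk,N)\neq0$. The \emph{Auslander-Buchsbaum equality} is the assertion that $\pd N+\depth N=\depth R$ for finitely generated $N$ of finite projective dimension. Here is the full statement that we will prove.

\begin{theorem}\label{thm-main}
Suppose that $\rho$ and $\theta$ are algebraically independent over $\FF$, and put $c:=\frac{\theta-1}{\theta+1}$ and $d:=\frac{\rho-1}{\rho+1}$.
\begin{enumerate}
\item $R$ is left and right noetherian.
\item The generators $r_1=t$, $r_2=ut$, $r_3=vt$, $r_4=uvt$ of $R$ have defining relations
\begin{align*}
f_1&=r_1(cr_1-r_3)+r_3(r_1-cr_3), & f_2&=r_1(cr_2-r_4)+r_3(r_2-cr_4),\\
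f_3&=r_2(cr_1-r_3)+r_4(r_1-cr_3), & f_4&=r_2(cr_2-r_4)+r_4(r_2-cr_4),\\
f_5&=r_1(dr_1-r_2)+r_4(r_1-dr_2), & f_6&=r_1(dr_3-r_4)+r_4(r_3-dr_4).
\end{align*}
\item There is an exact sequence
\begin{equation}\label{eq-res}
0\to R[-4]\to R[-3]^4\to R[-2]^6\to R[-1]^4\to R\to\kk\to0.
\end{equation}
\item $R$ is Koszul, $\gldim R=4$, and $h_R(s)=1/(1-s)^4$. Further, $\depth R=2$ and $\Ext^2_R(\kk,R)$ is infinite-dimensional. Thus $R$ is neither AS-Gorenstein nor AS-regular, and the Auslander-Buchsbaum equality fails for the module $\kk$.
\end{enumerate}
\end{theorem}

We use three standard facts about a connected graded algebra. It is right noetherian if its graded right ideals are finitely generated \cite{NV}. Its left and right global dimensions both equal $\pd\kk$ \cite{Li}. The terms in homological degrees 1 and 2 of the minimal resolution of $\kk$ give the number and the degrees of its minimal generators and relations \cite[Chapter~1]{PP}. About coherent sheaves on $\PP^1$ we need that $H^1$ is right exact, that $H^1(\sO(b))=0$ for $b\geq-1$, and that $H^1(\mathcal F(b))=0$ for fixed $\mathcal F$ and $b\gg0$ \cite[Chapter~III]{Ha}.

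The next result lets us work on one side only.

\begin{proposition}\label{prop-op}
$R(\rho,\theta)^{op}\cong R(\rho^{-1},\theta^{-1})$.
\end{proposition}

\begin{proof}
Note that $\frac{\mu(a)+1}{\mu(a)-1}=\rho\,\frac{a+1}{a-1}$, and similarly for $\nu$. Hence $\mu^{-1}$ and $\nu^{-1}$ have parameters $\rho^{-1}$ and $\theta^{-1}$, and $\nu$ commutes with $a\mapsto 1/a$.

The map $ft^n\mapsto\varphi^{1-n}(f)t^n$ is an anti-isomorphism $K[t;\varphi]\to K[t;\varphi^{-1}]$, so $R^{op}\cong\kk\ang{Et}\subseteq K[t;\varphi^{-1}]$. Put $u':=\mu^{-1}(u)$ and $v':=1/\nu^{-1}(v)$. Then $\varphi(u'v')=u$, and so $\varphi^{-1}(u')=\mu^{-1}(u'v')$. Also $\varphi^{-1}(v')=\nu^{-1}(v')$. Finally, $\kk+\kk u'+\kk v'+\kk u'v'=gE$ for some $g\in K^*$. In the variables $u'$, $v'$, $g^{-1}t$ we thus have the definition of $R(\rho^{-1},\theta^{-1})$.
\end{proof}

From now on $\rho$ and $\theta$ are algebraically independent over $\FF$. It is convenient to clear denominators. Write $u=x/y$ and $v=z/w$. A \emph{form of bidegree $(a,b)$} is an element of $\kk[x,y]_a\otimes\kk[z,w]_b$. The automorphism $\varphi$ is the restriction of the automorphism $\Phi$ of $\kk(x,y,z,w)$ given by
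\begin{equation}\label{eq-Phi}
\begin{aligned}
\Phi(x+y)&=\rho(xz+yw), &\qquad \Phi(z+w)&=z+w,\\
\Phi(x-y)&=xz-yw, &\qquad \Phi(z-w)&=\theta^{-1}(z-w).
\end{aligned}
\end{equation}
Let $x_i,y_i,z_i,w_i$ be the images of $x,y,z,w$ under $\Phi^i$, and put
\[
U_i:=\kk x_i+\kk y_i,\qquad V:=\kk z+\kk w=\kk z_i+\kk w_i,\qquad E_i:=U_iV.
\]
For $i\geq0$ the elements of $U_i$ are forms of bidegree $(1,i)$, and \eqref{eq-Phi} gives
\begin{equation}\label{eq-step}
U_{i+1}=\kk\,x_iz_i+\kk\,y_iw_i.
\end{equation}
Throughout, $\PP^1$ is the line with homogeneous coordinates $z,w$. In terms of $\eta:=(z-w)/(z+w)$, the form $z_i$ vanishes at $\eta=-\theta^i$ and $w_i$ vanishes at $\eta=\theta^i$. As $\theta$ is not a root of unity, \emph{these points are all distinct}.

For $n\geq m\geq0$ define the spaces of forms
\[
D_{m,n}:=U_mU_{m+1}\cdots U_{n-1},\qquad R_{m,n}:=E_mE_{m+1}\cdots E_{n-1}=D_{m,n}V^{n-m}.
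\]
Both equal $\kk$ if $n=m$, and we set both equal to $0$ if $n<m$. We embed $R$ in $Q:=\kk(x,y,z,w)[T,T^{-1};\Phi]$ by putting $t=ywT$. Then $Et=E_0T$, so
\[
R=\bigoplus_n R_{0,n}T^n\qquad\text{and}\qquad R[-m]\cong T^mR=\bigoplus_nR_{m,n}T^n.
\]

\section{Geometrizing $R$ over $\PP^1$}\label{SHEAVES}

A space $W$ of forms of bidegree $(a,b)$ generates a subsheaf $\ang W$ of the vector bundle $\kk[x,y]_a\otimes\sO(b)$ on $\PP^1$. If $\sN$ is a subsheaf of such a bundle, we write $\sN W$ for the image of $\sN\otimes_\kk W$ under multiplication. In particular, $\sN V=\sN(1)$. Put
\[
\sD_{m,n}:=\ang{D_{m,n}},\qquad \sR_{m,n}:=\ang{R_{m,n}}=\sD_{m,n}(n-m).
\]
In this section we describe the stalks of these sheaves and then their global sections.

Let $L$ be the function field of $\PP^1$. To compute at a closed point $q$, we choose an element of $V$ that does not vanish at $q$ and set it equal to 1. Then twists have no effect, and the stalk $\ang W_q$ is the submodule $\sO_qW$ of $\sO_q[x,y]_a\subseteq L[x,y]$. Let $j=j(q)$ be the unique index $j\geq0$ such that $z_jw_j$ vanishes at $q$; if there is none, put $j=\infty$. Define
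\[
(\pi,X,Y):=\begin{cases}
(z_j,x_j,y_j)&\text{if $z_j(q)=0$},\\
(w_j,y_j,x_j)&\text{if $w_j(q)=0$},\\
(\text{any uniformizer},\,x,\,y)&\text{if $j=\infty$}.
\end{cases}
\]
Let $\fp=\fp_q$ be the ideal $(\pi,Y)$ of $\sO_q[x,y]$ if $j<\infty$, and the ideal $(\pi)$ if $j=\infty$. Finally, let $e(m,n)$ be the number of integers $i$ with $m\leq i<n$ and $i>j$.

\begin{lemma}\label{lem-local}
With the notation above, the following hold.
\begin{enumerate}
\item $\sO_q[x,y]=\sO_q[X,Y]$. The module $\sO_qU_i=\sO_qE_i$ has basis $X,Y$ for $0\le i\leq j$, and basis $\pi X,Y$ for $i>j$.
\item The stalks of $\sD_{m,n}$ and $\sR_{m,n}$ at $q$ both equal $(\fp^{e})_{n-m}$, where $e=e(m,n)$.
\item If $g\in\sO_q[x,y]\smallsetminus\fp$ and $h\in L[x,y]$ satisfy $gh\in\fp^e$ for some $e\geq0$, then $h\in\fp^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). For $i\neq j$, both $z_i$ and $w_i$ are units at $q$, so $\sO_qU_{i+1}=\sO_qU_i$ by \eqref{eq-step}. For $i=j$, one of them is the uniformizer $\pi$ and the other is a unit.

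(2). This is clear if $j=\infty$, as then $e=0$. If $j<\infty$, then every power $\fp^e$ has the $\sO_q$-basis
\begin{equation}\label{eq-basis}
\pi^{\max(0,\,e-b)}X^aY^b\qquad(a,b\geq0).
\end{equation}
By (1), the stalk is a product of $e(m,n)$ copies of $\sO_q\pi X+\sO_qY$ and $n-m-e(m,n)$ copies of $\sO_qX+\sO_qY$. This product is spanned by the elements \eqref{eq-basis} with $e=e(m,n)$ and $a+b=n-m$.

(3). Since $\pi\nmid g$, Gauss's lemma gives $h\in\sO_q[x,y]$. The associated graded ring of $\sO_q[x,y]$ with respect to $\fp$ is a polynomial ring over $\kk$, and so is a domain. Thus $gh$ and $h$ have the same $\fp$-adic order.
\end{proof}

\begin{proposition}\label{prop-Euler}
For $n>m\geq0$ there is an exact sequence
\begin{equation}\label{eq-Euler}
0\to\sD_{m+2,n}(-1)\overset{\alpha}{\longrightarrow}\sD_{m+1,n}^{\oplus2}\overset{\beta}{\longrightarrow}\sD_{m,n}\to0,
\end{equation}
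where $\alpha(h)=z_mw_m(y_mh,-x_mh)$ and $\beta(f,g)=x_mf+y_mg$.
\end{proposition}

\begin{proof}
Applying $\Phi^m$ carries the sequence for $(0,n-m)$ to the sequence for $(m,n)$, so we may assume that $m=0$. The case $n=1$ is trivial, so let $n\geq2$. The map $\alpha$ is well defined because $xz,yw\in U_1$. Clearly $\alpha$ is injective, $\beta$ is surjective, and $\beta\alpha=0$.

At a point $q$, an element of $\ker\beta$ has the form $(yh,-xh)$ with $h\in L[x,y]_{n-2}$. We must show that $h\in zw(\sD_{2,n})_q$. By Lemma~\ref{lem-local}(2), $xh$ and $yh$ lie in $\fp^{e(1,n)}$, and hence so does $Xh$. As $X\notin\fp$, Lemma~\ref{lem-local}(3) gives $h\in\fp^{e(1,n)}$. If $j\geq1$, then $zw$ is a unit and $e(1,n)=e(2,n)$, so we are done. If $j=0$, then $e(1,n)=n-1$ and $e(2,n)=n-2$. In this case \eqref{eq-basis} gives
\[
h\in(\fp^{n-1})_{n-2}=\pi\,(\fp^{n-2})_{n-2}=zw(\sD_{2,n})_q.\qedhere
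\]
\end{proof}

\begin{corollary}\label{cor-sections}
For all $b\geq0$ we have $H^0(\sD_{m,n}(b))=D_{m,n}V^b$. In particular, $H^0(\sR_{m,n})=R_{m,n}$.
\end{corollary}

\begin{proof}
We induct on $n-m$, the case $n\leq m$ being clear. Since $\sD_{m+2,n}$ is globally generated, $H^1(\sD_{m+2,n}(b-1))=0$. Thus \eqref{eq-Euler} gives $H^0(\sD_{m,n}(b))=U_m\,H^0(\sD_{m+1,n}(b))$.
\end{proof}

\section{Free resolution of $\kk$, presentation and depth}\label{RESOLUTION}

In this section we prove parts (2)--(4) of Theorem~\ref{thm-main}. We use two auxiliary $R$-submodules of $Q$:
\[
J:=U_0TR=\bigoplus_{n\geq1}D_{0,n}V^{n-1}T^n,\qquad M:=VR=\bigoplus_{n\geq0}D_{0,n}V^{n+1}T^n.
\]

\begin{lemma}\label{lem-three}
There are exact sequences of $R$-modules
\begin{gather}
0\to R[-2]\to R[-1]^2\to J\to0,\label{eq-J}\\
0\to J\to R^2\to M\to0,\label{eq-M}\\
0\to M[-2]\to M[-1]^2\to R_+\to0.\label{eq-plus}
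\end{gather}
The maps in \eqref{eq-M} are $h\mapsto(wh,-zh)$ and $(f,g)\mapsto zf+wg$.
\end{lemma}

\begin{proof}
Identify $R[-m]$ with $T^mR$, and $M[-m]$ with $T^mM=\bigoplus_nVR_{m,n}T^n$. For $n\geq1$, take $m=0$ in \eqref{eq-Euler}, twist by $\sO(n-1)$ or by $\sO(n)$, and take global sections. By Corollary~\ref{cor-sections}, this gives the degree $n$ part of \eqref{eq-J} or of \eqref{eq-plus}, respectively. For $n\geq0$, tensor $0\to\sO(-1)\to\sO^{\oplus2}\to\sO(1)\to0$ with the vector bundle $\sR_{0,n}$ and take global sections. This gives the degree $n$ part of \eqref{eq-M}; note that $H^0(\sO(-1))=0=J_0$.

In each case the last map is onto, by the definition of its target. All of the maps are given by left multiplication by forms, so they are $R$-linear.
\end{proof}

\begin{proposition}\label{prop-Koszul}
The module $\kk$ has a resolution of the form \eqref{eq-res}. The algebra $R$ is Koszul of global dimension 4, with $h_R(s)=1/(1-s)^4$ and defining relations $f_1,\dots,f_6$.
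\end{proposition}

\begin{proof}
Splicing \eqref{eq-J} and \eqref{eq-M} gives a free resolution $G_\bullet$ of $M$ with $G_0=R^2$, $G_1=R[-1]^2$ and $G_2=R[-2]$. Lift the injection in \eqref{eq-plus} to a map of complexes $G_\bullet[-2]\to G_\bullet[-1]^2$, where the shifts refer to the internal grading. The mapping cone resolves $R_+$. Its $i$th term is $G_i[-1]^2\oplus G_{i-1}[-2]$, which for $i=0,1,2,3$ is $R[-1]^4$, $R[-2]^6$, $R[-3]^4$, $R[-4]$. This gives \eqref{eq-res}.

The resolution is linear, and hence minimal. So $R$ is Koszul, $\gldim R=4$, and $(1-s)^4h_R(s)=1$. Moreover, $R$ is defined by six quadratic relations, and it remains to check that the $f_i$ are linearly independent relations.

We have $\varphi(v)=(v+c)/(cv+1)$ and $\varphi(u)=(uv+d)/(duv+1)$. Therefore
\[
\varphi(c-v)+v\,\varphi(1-cv)=0,\qquad\varphi(d-u)+uv\,\varphi(1-du)=0.
\]
Multiplying the first identity by $1$, $\varphi(u)$, $u$, $u\varphi(u)$ shows that $f_1,\dots,f_4$ vanish in $R$. Multiplying the second by $1$ and $\varphi(v)$ does the same for $f_5$ and $f_6$. In the free algebra, the words $r_3r_1$, $r_3r_2$, $r_2r_3$, $r_2r_4$ occur only in $f_1$, $f_2$, $f_3$, $f_4$ respectively, while $f_5$ and $f_6$ have no word in common. So the $f_i$ are independent.
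\end{proof}

\begin{proposition}\label{prop-depth}
We have $\depth R=2$ and $\dim_\kk\Ext^2_R(\kk,R)=\infty$.
\end{proposition}

\begin{proof}
Since $R$ is a domain, $\Hom_R(\kk,R)=0$. Any two nonzero homogeneous elements of $R$, of degrees $a$ and $b$ say, have a nonzero common right multiple. Otherwise $\dim R_n\geq\dim R_{n-a}+\dim R_{n-b}$ for all $n$, contradicting the Hilbert series. It follows that a map of degree $n$ from a graded right ideal to $R$ is left multiplication by some $hT^n\in Q$. The same holds for maps $M\to R$, because $xTM$ is a right ideal.

We claim that $\Hom_R(R_+,R)=R$, so that $\Ext^1_R(\kk,R)=0$. Suppose that $h\neq0$ and $hT^nR_+\subseteq R$, that is, $hE_n\subseteq R_{0,n+1}$. Comparing dimensions gives $n\geq0$. As $x_n$ and $y_n$ are coprime in $\kk(z,w)[x,y]$, the element $h$ is a rational section of $\sR_{0,n}$. At each point $q$ we have $Y\in\sO_qE_n$, and so $hY\in\fp^{e(0,n+1)}$. Since $e(0,n)=\max(0,e(0,n+1)-1)$, comparing coefficients of monomials in $X,Y$ gives $h\in\fp^{e(0,n)}$. Thus $h\in H^0(\sR_{0,n})=R_{0,n}$, proving the claim.

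Next, $hT^nM\subseteq R$ if and only if $zh,wh\in R_{0,n}$. By \eqref{eq-M}, this holds if and only if $hT^n\in J$. So $\Hom_R(M,R)=J$, and applying $\Hom_R(-,R)$ to \eqref{eq-plus} gives an exact sequence of graded vector spaces
\[
0\to R\to J[1]^2\to J[2]\to\Ext^1_R(R_+,R)=\Ext^2_R(\kk,R).
\]
By \eqref{eq-J}, $h_J=(2s-s^2)h_R$. Hence the image of the last map has Hilbert series
\[
h_R+(s^{-2}-2s^{-1})h_J=2s^{-1}/(1-s)^2,
\]
and so is infinite-dimensional.
\end{proof}

\section{Critical density of the base points}\label{CD}

If $j(q)<\infty$, then $\fp_q$ defines a point $P_q\in\PP^1\times\PP^1$, namely the zero of $Y$ on the fiber over $q$. The next result says that these points are \emph{critically dense}: no curve contains infinitely many of them. This is the only place where we need the full strength of the hypothesis on $\rho$ and $\theta$.

\begin{proposition}\label{prop-CD}
A nonzero form $g$ lies in $\fp_q$ for only finitely many $q\in\PP^1$.
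\end{proposition}

\begin{proof}
If $j(q)=\infty$, then $g\in\fp_q$ means that $g$ vanishes on the whole fiber over $q$, and this happens only finitely often. So we need only consider the points $P_q$. There are two of them for each finite value of $j$.

Let $\Lambda$ be the discrete valuation ring $\FF(\rho)[\theta]_{(\theta)}$. Congruences below are modulo $\theta\Lambda$. Use the affine chart $(x,y,z,w)=(1+\xi,1-\xi,1+\eta,1-\eta)$, in which $z_i=1+\theta^{-i}\eta$ and $w_i=1-\theta^{-i}\eta$. On the fibers $\eta=\pm\theta^j$ we have $z_i\equiv w_i\equiv1$ for all $i<j$. By \eqref{eq-Phi} and induction, on these fibers $x_j$ and $y_j$ are polynomials of degree at most 1 in $\Lambda[\xi]$, with $x_j+y_j\equiv2\rho^j$ and $x_j-y_j\equiv2\xi$. Thus if $j(q)=j$, then
\[
P_q=(\xi_q,\eta_q),\qquad\text{where}\quad\xi_q\in\Lambda,\quad\xi_q\equiv\pm\rho^j,\quad\eta_q=\pm\theta^j.
\]

Suppose that $0\neq g\in\kk[\xi,\eta]$ vanishes at infinitely many $P_q$. Expanding the coefficients of $g$ in a basis of $\kk$ over $\FF(\rho,\theta)$, we may assume that they lie in $\FF(\rho,\theta)$. After dividing by a power of $\eta$ and rescaling, $g=g_0(\xi)+\eta g_1(\xi,\eta)$, where $g_0\in\Lambda[\xi]$ has nonzero reduction $\bar g_0\in\FF(\rho)[\xi]$. For $j\gg0$ we have $\theta^jg_1\in\theta\Lambda[\xi,\eta]$, and then $g(P_q)\equiv\bar g_0(\pm\rho^j)$. So $\bar g_0$ has infinitely many roots, a contradiction.
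\end{proof}

\section{$R$ is right noetherian}\label{NOETH}

We first prove the noetherian property for sheaves, and then pass to global sections.

\begin{proposition}\label{prop-sheaf}
Fix $m\geq0$ and $r\geq0$. For $n\geq m$, let $\sN_n\subseteq\sR_{m,n}^{\oplus r}$ be coherent subsheaves with $\sN_nE_n\subseteq\sN_{n+1}$. Then $\sN_nE_n=\sN_{n+1}$ for $n\gg0$.
\end{proposition}

\begin{proof}
If the conclusion holds for the kernels and for the images of the projections $\sN_n\to\sR_{m,n}$ to the last summand, then it holds for the $\sN_n$. By induction we may therefore take $r=1$. After multiplying by a nonzero element of $R_{0,m}$, and putting $\sN_n=0$ for $n<m$, we may also take $m=0$.

\smallskip
\noindent\textbf{Step 1: A single point.}
Fix $q\in\PP^1$. By Lemma~\ref{lem-local}(1), there is $n_0$ such that the modules $\sO_qE_n$ for $n\geq n_0$ all have the same basis $X',Y$, where $X'$ is $X$ or $\pi X$. Then $\bigoplus_{n\geq n_0}(\sR_{0,n})_q$ is a module over the commutative noetherian ring $\sO_q[X',Y]$, and it is generated by the finite $\sO_q$-module $(\sR_{0,n_0})_q$. Its submodule $\bigoplus_{n\geq n_0}(\sN_n)_q$ is therefore finitely generated. Hence $(\sN_nE_n)_q=(\sN_{n+1})_q$ for $n\gg0$.

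\smallskip
\noindent\textbf{Step 2: All but finitely many points.}
The generic stalks of the $\sN_n$ form a graded ideal of $L[x,y]$, which we may assume is nonzero. Let $g$ be the greatest common divisor of its elements, and let $a$ be the degree of $g$ in $x,y$. As there are only two variables, the ideal agrees with $gL[x,y]$ in all degrees $\geq N$, for some $N\geq a$. Clearing denominators, we may take $g$ to be a form. For all but finitely many $q$ we have
\[
j(q)\geq N,\qquad g\notin\fp_q,\qquad(\sN_N)_q=g\,\sO_q[x,y]_{N-a}.
\]
Here the second condition holds by Proposition~\ref{prop-CD}, and the third because it holds at the generic point.

Fix such a $q$, and let $n\geq N$. The first condition shows that $e:=e(0,n)$ equals $e(N,n)$, so $\fp^e$ is generated in degrees $\leq e\leq n-N$. By Lemma~\ref{lem-local}(2) and (3),
\[
(\sN_n)_q\subseteq gL[x,y]\cap(\fp^e)_n=g\,(\fp^e)_{n-a}=g\,\sO_q[x,y]_{N-a}\,(\fp^e)_{n-N}=(\sN_NR_{N,n})_q.
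\]
Hence $(\sN_nE_n)_q=(\sN_{n+1})_q$ for all $n\geq N$. This bound is independent of $q$, and Step~1 handles the finitely many remaining points.
\end{proof}

\begin{theorem}\label{thm-noeth}
$R$ is right noetherian.
\end{theorem}

\begin{proof}
Let $I=\bigoplus_nI_nT^n$ be a graded right ideal, and put $\sI_n:=\ang{I_n}\subseteq\sR_{0,n}$. By Proposition~\ref{prop-sheaf}, there is $m$ such that $\sI_n=\sI_mR_{m,n}$ for all $n\geq m$. Multiplication thus gives exact sequences
\[
0\to\sK_n\to I_m\otimes_\kk\sR_{m,n}\to\sI_n\to0\qquad(n\geq m).
\]
Since $\sK_nE_n\subseteq\sK_{n+1}$, the proposition applies again. So there is $\ell$ such that, for all $n\geq\ell$,
\[
\sK_n=\sK_\ell R_{\ell,n}=\sK_\ell(n-\ell)\,D_{\ell,n}.
\]
In particular, $\sK_n$ is a quotient of a finite direct sum of copies of $\sK_\ell(n-\ell)$. It follows that $H^1(\sK_n)=0$ for $n\gg0$. For such $n$, Corollary~\ref{cor-sections} gives
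\[
I_n\subseteq H^0(\sI_n)=I_m\,H^0(\sR_{m,n})=I_mR_{m,n}.
\]
Thus $I$ is generated in bounded degree, and so is finitely generated.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm-main}}\label{END}

\begin{proof}[Proof of Theorems~\ref{ithm-main} and~\ref{thm-main}]
Theorem~\ref{thm-noeth} applies both to $R(\rho,\theta)$ and to $R(\rho^{-1},\theta^{-1})$. By Proposition~\ref{prop-op}, $R$ is therefore noetherian on both sides. The presentation, the resolution, the Koszul property, the global dimension and the Hilbert series are given by Proposition~\ref{prop-Koszul}. By Proposition~\ref{prop-depth}, $R$ is not AS-Gorenstein, and $\pd\kk+\depth\kk=4\neq2=\depth R$.

Finally, $R$ is a domain because it lies in $K[t,t^{-1};\varphi]$, and $\GK R=4$ by the Hilbert series. Since $u=r_2r_1^{-1}$ and $v=r_3r_1^{-1}$, the graded quotient ring of $R$ is all of $K[t,t^{-1};\varphi]$. That is, $R$ is birational to $\PP^2$.
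\end{proof}

We end with two remarks on the hypotheses.

\begin{remark}
Unlike \cite{RSi}, we have not assumed that $\kk$ is uncountable. Further, Sections~\ref{SHEAVES} and~\ref{RESOLUTION} use only that the zeros of the forms $z_i$ and $w_i$ are distinct. So parts (2)--(4) of Theorem~\ref{thm-main} hold whenever $\theta$ is not a root of unity and $\rho\neq-1$; the second condition is needed only to define $d$.
\end{remark}

\begin{remark}\label{rem-char2}
The formulas \eqref{eq-munu} degenerate in characteristic 2 because the fixed points $\pm1$ collide, and it is enough to move one of them. In any characteristic, choose $\lambda,\kappa\in\overline\FF\smallsetminus\{0,1\}$ and replace the first line of \eqref{eq-Phi} by
\[
\Phi(x-\lambda y)=\rho(xz-\lambda yw),\qquad\Phi(z-\kappa w)=z-\kappa w.
\]
Use the coordinates $\xi=(x-y)/(x-\lambda y)$ and $\eta=(z-w)/(z-\kappa w)$. The zeros of $z_j$ and $w_j$ are now $\eta=\theta^j/\kappa$ and $\eta=\theta^j$, which are again all distinct. The proof of Proposition~\ref{prop-CD}, with $\overline\FF$ in place of $\FF$, gives $\xi_q\equiv\rho^j$ or $\xi_q\equiv\rho^j/\lambda$, and ends in the same way. The proof of Proposition~\ref{prop-op} shows that the opposite ring has parameters $(\rho^{-1},\theta^{-1},\lambda,\kappa^{-1})$. Apart from the explicit list of relations, nothing else depends on the choice $\lambda=\kappa=-1$. Thus the conclusions of Theorem~\ref{ithm-main} hold for these algebras in every characteristic.
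\end{remark}

\end{document}
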